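\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mf}{\mathcal{M}(\mathbb{R})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the limit theorems for super-Brownian motions
with compactly supported branching mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a super-Brownian motion in $\R$ that branches only in a bounded
region and whose mean grows at exponential rate $\lambda_1>0$. Ren and Yang
found the almost sure growth rate of the mass outside $(-\delta t,\delta t)$.
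Using a skeleton decomposition, they also showed that $X_t$ shifted by
$\sqrt{\lambda_1/2}\,t$ converges in distribution. We deduce both results from
one short pathwise argument: outside the branching region $X$ solves the heat
equation, and the boundary values are controlled by $L^2$-bounded martingales.
The same argument gives the exact asymptotics of the mass and shows that the
shifted process converges almost surely, for every finite initial measure.
\end{abstract}

\section{Introduction and main results}

\subsection{Super-Brownian motions}

We work in the setting of Ren and Yang \cite{RY}. Write $\mf$ for the space of
finite measures on $\R$ with the weak topology, and $\mu(f)$ for $\int f\,d\mu$.
Under $\Pi_x$, the process $(B_t)_{t\ge0}$ is a Brownian motion started at $x$,
and $P_t$ is its semigroup. Fix a branching mechanism
\[
\psi(x,z)=-\beta(x)z+\alpha(x)z^2+\int_{(0,\infty)}(\e^{-zu}-1+zu)\,\pi(x,du),
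\qquad x\in\R,\ z\ge0,
\]
in which $\beta$, $\alpha\ge0$ and $x\mapsto\int u^2\pi(x,du)$ are continuous and
compactly supported. The corresponding super-Brownian motion
$((X_t)_{t\ge0},\pp_\mu)$ is the Markov process in $\mf$ with
$\E_\mu[\e^{-X_t(f)}]=\e^{-\mu(u_t)}$ for bounded measurable $f\ge0$. Here $u$ is
the nonnegative locally bounded solution of
\[
u_t=P_tf-\int_0^tP_s\big[\psi(\cdot,u_{t-s}(\cdot))\big]\,ds .
\]
As usual we take a realization with right-continuous paths
(\cite{F88}, \cite[Chapter 5]{Li}), and we denote its augmented filtration by
$(\cF_t)$.

\subsection{Notation and some facts}

Let $(f,g):=\int_\R fg\,dx$, and let $C_b^2$ be the set of $C^2$ functions $\phi$
on $\R$ with $\phi,\phi',\phi''$ bounded. The letter $c$ stands for a
deterministic constant that may change from line to line. Put
\[
\cL\phi:=\tfrac12\phi''+\beta\phi,\qquad
P^\beta_tf(x):=\Pi_x\big[\e^{\int_0^t\beta(B_s)ds}f(B_t)\big],\qquad
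\gamma:=\alpha+\tfrac12\int u^2\pi(\cdot,du),
\]
and fix $k>0$ such that $\beta$ and $\gamma$ vanish outside $[-k,k]$. For bounded
measurable $f$ one has the moment formulas \cite[Chapter 2]{Li}
\begin{equation}\label{moments}
\E_\mu[X_t(f)]=\mu(P^\beta_tf),\qquad
\mathrm{Var}_\mu[X_t(f)]=\int_0^t\mu\big(P^\beta_s[2\gamma(P^\beta_{t-s}f)^2]\big)ds .
\end{equation}
We use the branching structure only through the following standard fact (see
\cite{F92}; the Appendix recalls how it follows from \eqref{moments}). For
$\phi\in C_b^2$,
\begin{equation}\label{M}
M_t(\phi):=X_t(\phi)-\mu(\phi)-\int_0^tX_s(\cL\phi)\,ds
\end{equation}
is a right-continuous $\pp_\mu$-martingale, and
\begin{equation}\label{M2}
\E_\mu[M_t(\phi)^2]=\int_0^t\mu\big(P^\beta_s[2\gamma\phi^2]\big)ds .
\end{equation}

As in \cite{RY}, we assume throughout that the top $\lambda_1$ of the spectrum of
$\cL$ on $L^2(\R)$ is positive. It is then an eigenvalue with a strictly positive
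eigenfunction $h$, which we normalize by $(h,h)=1$. Set
\[
\kappa:=\sqrt{2\lambda_1},\qquad\text{so that}\qquad \kappa/2=\sqrt{\lambda_1/2}.
\]
Since $h''=(\kappa^2-2\beta)h$ and $h\in L^2$, there are constants $C_\pm>0$ with
\begin{equation}\label{h}
h(x)=C_-\e^{-\kappa x}\ \text{ for }x\ge k,\qquad
h(x)=C_+\e^{\kappa x}\ \text{ for }x\le-k .
\end{equation}
Integrating the identity
$2\beta h\e^{\pm\kappa x}=\big((\pm\kappa h-h')\e^{\pm\kappa x}\big)'$ gives
$C_\mp=\kappa^{-1}\int\beta(x)h(x)\e^{\pm\kappa x}dx$, so these are the constants
of \cite{RY}. By \eqref{h}, we have $h\in C_b^2$, $P^\beta_th=\e^{\lambda_1t}h$ and
\begin{equation}\label{hbounds}
c^{-1}\e^{-\kappa|x|}\le h(x)\le c\,\e^{-\kappa|x|},\qquad
|h'|+|\beta|+\gamma\le c\,h .
\end{equation}
Finally, let
\[
W_t:=\e^{-\lambda_1t}X_t(h),\qquad W_\infty:=\lim_{t\to\infty}W_t,\qquad
\eta_\pm(dx):=C_\pm\e^{\pm\kappa x}dx .
\]
The process $W$ is a martingale bounded in $L^2$ (see Lemma \ref{lem:N}), so
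$W_\infty$ exists almost surely and has mean $\mu(h)$.

\subsection{Main results}

For $R\ge0$, let $\cX^R_t:=X_t(\{x:|x|\ge R\})$.

\begin{theorem}\label{thm1}
Let $\mu\in\mf$. The following statements hold $\pp_\mu$-a.s.
\begin{description}
\item{(i)} If $\delta>\sqrt{\lambda_1/2}$, then
$\lim_{t\to\infty}\cX^{\delta t}_t=0$.
\item{(ii)} If $0\le\delta<\sqrt{\lambda_1/2}$, then
\[
\lim_{t\to\infty}\frac{\log\cX^{\delta t}_t}{t}=\lambda_1-\sqrt{2\lambda_1}\,\delta
\qquad\text{on }\{W_\infty>0\}.
\]
\item{(iii)} If $0<\delta<\sqrt{\lambda_1/2}$, then
\[
\lim_{t\to\infty}\e^{-(\lambda_1-\sqrt{2\lambda_1}\,\delta)t}\,\cX^{\delta t}_t
=\frac{C_++C_-}{\sqrt{2\lambda_1}}\,W_\infty .
\]
\end{description}
\end{theorem}

For compactly supported $\mu$, parts (i) and (ii) are \cite[Theorem 1.1]{RY}. The
proof given there starts from Feynman--Kac estimates adapted from \cite{NS}. It
obtains upper and lower bounds separately along lattice times, and then fills in
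the gaps with a stochastic integral representation of $X$. Growth rates for
branching Brownian motion with localized branching had been found in
\cite{BH,Sh}. For such particle systems, a law of large numbers in windows moving
at subcritical speed is due to Koralov and Molchanov \cite{KM}.

For a measure $\nu$ and $x\in\R$, let $\nu+x$ be the image of $\nu$ under
$y\mapsto y+x$.

\begin{theorem}\label{thm2}
Let $\mu\in\mf$. As $t\to\infty$, the random measures
$X_t\pm\sqrt{\lambda_1/2}\,t$ converge vaguely to $W_\infty\eta_\pm$,
$\pp_\mu$-a.s. In particular they converge in distribution.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\mu\in\mf$ and $\delta=\sqrt{\lambda_1/2}$. As $t\to\infty$,
$\cX^{\delta t}_t$ converges to $(C_++C_-)W_\infty/\sqrt{2\lambda_1}$,
$\pp_\mu$-a.s. and hence in distribution.
\end{theorem}

The convergence in distribution is \cite[Theorems 1.2 and 1.3]{RY}, where the
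second result assumes that $\mu$ has compact support. The only earlier proof we
know is the one given there. It constructs a skeleton branching diffusion,
establishes a Cox process limit for the skeleton by the method of \cite{Bo,Ni},
and transfers that limit to $X$. More recently, Hebbar and Koralov \cite{HK}
obtained mixed Poisson limits at the front of branching Brownian motion in every
dimension, using sharp asymptotics for the kernel of $P^\beta_t$.

Our proof needs no skeleton, no kernel asymptotics, no spectral gap and no
discretization of time. The Poisson fluctuations seen at the front of a particle
system are absent for $X$, because outside $[-k,k]$ its mass moves by the
deterministic heat flow. The suitably normalized mass beyond $\delta t$ is
therefore an average of the past values of $\e^{-\lambda_1s}X_s(g)$, for one fixed
function $g$, over a time window of length of order $\sqrt t$. In such a long
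average we may replace $\e^{-\lambda_1s}X_s(g)$ by $(g,h)W_s$, because the time
integral of their difference stays bounded.

Both ingredients have a history. That a catalytic super-Brownian motion solves
the heat equation away from the catalyst is known from \cite{DF,De,FK}. For a
point catalyst, Fleischmann and Le Gall \cite{FL} represent the process through
its occupation density at the catalyst, and Lemma \ref{lem:heat} is an elementary
relative of their formula. Controlling a time integral by solving a Poisson
equation, as in Lemma \ref{lem:avg}, is a classical device for Markov processes;
see, e.g., \cite{Bh}. The picture of mass that leaves the branching region and
then travels at speed $\kappa$ is described for particle systems in \cite{HK}.
Our contribution is to combine these ideas into a pathwise proof.

Section \ref{sec2} contains the two martingale estimates. In Section \ref{sec3}
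we find the asymptotics of the tails of $X_t$ and prove Theorem \ref{thm1}.
Theorems \ref{thm2} and \ref{thm3} are read off in Section \ref{sec4}. From now
on $\mu\in\mf$ is fixed, and ``a.s.'' refers to $\pp_\mu$.

\section{Estimates on the discounted mass}\label{sec2}

\begin{lemma}\label{lem:N}
For $\phi\in C_b^2$, the process
\begin{equation}\label{N}
N_t(\phi):=\e^{-\lambda_1t}X_t(\phi)
+\int_0^t\e^{-\lambda_1s}X_s(\lambda_1\phi-\cL\phi)\,ds
\end{equation}
is a martingale bounded in $L^2$. In particular it converges a.s., and
$\sup_t|N_t(\phi)|<\infty$ a.s. This applies to $W_t=N_t(h)$.
\end{lemma}

\begin{proof}
Integration by parts in \eqref{M} gives
$N_t(\phi)=\mu(\phi)+\int_0^t\e^{-\lambda_1s}dM_s(\phi)$. Since
$2\gamma\phi^2\le ch$, formula \eqref{M2} yields
\[
\mathrm{Var}_\mu[N_t(\phi)]
\le c\int_0^t\e^{-2\lambda_1s}\mu(P^\beta_sh)\,ds\le c\,\mu(h)/\lambda_1 .
\qedhere
\]
\end{proof}

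\begin{lemma}\label{lem:avg}
\begin{description}
\item{(i)} $\sup_t\e^{-\lambda_1t}X_t(1)<\infty$ a.s.
\item{(ii)} For every bounded continuous function $g$, the process
\[
Y_t(g):=\int_0^t\big(\e^{-\lambda_1s}X_s(g)-(g,h)W_s\big)ds
\]
satisfies $\sup_t|Y_t(g)|<\infty$ a.s.
\end{description}
\end{lemma}

\begin{proof}
(i) Let $D_t:=\e^{-\lambda_1t}X_t(1)-N_t(1)$. By \eqref{N},
\[
D_t=\int_0^t(v_s-\lambda_1D_s)\,ds,\qquad\text{where }
v_s:=\e^{-\lambda_1s}X_s(\beta)-\lambda_1N_s(1).
\]
Hence $D_t=\int_0^t\e^{-\lambda_1(t-s)}v_s\,ds$. The path of $v$ is a.s.\ bounded,
by Lemma \ref{lem:N} and the inequality $|\beta|\le ch$. So the paths of $D$ and
of $D+N(1)$ are a.s.\ bounded too.

(ii) Put $\bar g:=g-(g,h)h$, so that
$Y_t(g)=\int_0^t\e^{-\lambda_1s}X_s(\bar g)\,ds$. We solve the equation
$\lambda_1\phi-\cL\phi=\bar g$ explicitly. Define
\[
G(y):=\int_y^\infty\bar gh\,dx=-\int_{-\infty}^y\bar gh\,dx,\qquad
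u(x):=2\int_0^x\frac{G(y)}{h(y)^2}\,dy,\qquad \phi:=hu .
\]
The two expressions for $G$ agree because $(\bar g,h)=0$. From
$\cL h=\lambda_1h$ we get
\[
\cL\phi-\lambda_1\phi=\frac{(h^2u')'}{2h}=\frac{G'}{h}=-\bar g .
\]
Using the first expression for $G$ when $y\ge0$ and the second when $y<0$, we see
from \eqref{hbounds} that $|G|\le ch$, and then that $|u'|+|u|\le c/h$. Thus
$\phi$ and $\phi'$ are bounded, and so is
$\phi''=2(\lambda_1-\beta)\phi-2\bar g$. Now \eqref{N} reads
\[
Y_t(g)=N_t(\phi)-\e^{-\lambda_1t}X_t(\phi),
\]
and both terms are a.s.\ bounded in $t$, by Lemma \ref{lem:N} and part (i).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{The heat equation outside the branching region}

Let $\epsilon>0$, and let $f:\R\to[0,1]$ be a smooth function with $f=0$ on
$(-\infty,0]$ and $f=1$ on $[\epsilon,\infty)$. Put $f_y:=f(\cdot-y)$ and
$V(t,y):=X_t(f_y)$. Then
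\begin{equation}\label{sandwich}
V(t,y)\le X_t([y,\infty))\le V(t,y-\epsilon).
\end{equation}
Let $\tau$ be the first time $B$ hits $k$. Under $\Pi_{k+a}$, $a>0$, it has the
density
\[
\rho_a(r):=\frac{a}{\sqrt{2\pi r^3}}\,\e^{-a^2/(2r)},\qquad r>0 .
\]

\begin{lemma}\label{lem:heat}
Almost surely, for all $t>0$ and $y>k$,
\begin{equation}\label{heat}
V(t,y)=\int_0^t\rho_{y-k}(r)\,X_{t-r}(f_k)\,dr+R(t,y),
\end{equation}
where $R(t,y):=\Pi_y[V(0,B_t);\tau>t]$.
\end{lemma}

\begin{proof}
Let $y\ge k$ and $j\in\{0,1,2\}$. The derivative $f_y^{(j)}$ vanishes on $[-k,k]$.
Hence $\beta f_y^{(j)}=0$, and $M(f_y^{(j)})\equiv0$ a.s.\ by \eqref{M2}. That is,
\begin{equation}\label{weak}
X_t(f_y^{(j)})=\mu(f_y^{(j)})+\frac12\int_0^tX_s(f_y^{(j+2)})\,ds
\qquad\text{for all }t\ge0 .
\end{equation}
Fix a path of $X$ for which \eqref{weak} holds for all rational $y>k$ and for
which $X_t(1)$ is locally bounded in $t$ (Lemma \ref{lem:avg}(i)). All derivatives
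of $f$ are bounded, so \eqref{weak} extends to every $y\ge k$ by continuity.
Moreover, for each $T$, the functions
$\partial_y^jV(t,y)=(-1)^jX_t(f_y^{(j)})$, $j\le2$, are bounded on
$[0,T]\times[k,\infty)$ and Lipschitz there in $y$ and, by \eqref{weak}, in $t$.
So \eqref{weak} with $j=0$ says that $V$ is a bounded classical solution of
$\partial_tV=\frac12\partial_y^2V$ on this set.

With the path of $X$ still fixed, It\^o's formula shows that
$V(t-s\wedge\tau,B_{s\wedge\tau})$, $0\le s\le t$, is a bounded
$\Pi_y$-martingale. Equating its expectations at $s=0$ and $s=t$ gives
\eqref{heat}.
\end{proof}

Since $\lambda_1=\kappa^2/2$, the tilted kernel
\[
q_a(r):=\e^{\kappa a-\lambda_1r}\rho_a(r)
=\frac{a}{\sqrt{2\pi r^3}}\,\e^{-(a-\kappa r)^2/(2r)}
\]
is the inverse Gaussian probability density with mean $a/\kappa$ and variance
$a/\kappa^3$. It tends to $0$ as $r\to0$ and as $r\to\infty$, and
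$q_a'(r)/q_a(r)=(a^2-3r-\kappa^2r^2)/(2r^2)$. Thus $q_a'$ changes sign exactly
once, at a point $r_a$ with $r_a\sim a/\kappa$ as $a\to\infty$. Consequently
\begin{equation}\label{TV}
\int_0^\infty|q_a'(r)|\,dr=2q_a(r_a)\le a\,r_a^{-3/2}\longrightarrow0
\qquad\text{as }a\to\infty .
\end{equation}

\subsection{The asymptotics of $\cX^{\delta t}_t$}

\begin{proposition}\label{prop}
Almost surely, for all $\delta\in(0,\kappa/2]$ and $b\in\R$,
\begin{align}
\lim_{t\to\infty}\e^{-(\lambda_1-\kappa\delta)t}X_t([\delta t+b,\infty))
&=\kappa^{-1}C_-\e^{-\kappa b}\,W_\infty,\label{right}\\
\lim_{t\to\infty}\e^{-(\lambda_1-\kappa\delta)t}X_t((-\infty,-\delta t-b])
&=\kappa^{-1}C_+\e^{-\kappa b}\,W_\infty.\label{left}
\end{align}
\end{proposition}

\begin{proof}
The reflection $x\mapsto-x$ preserves our assumptions and exchanges $C_+$ and
$C_-$, so it is enough to prove \eqref{right}. Take $f$ as above. Fix a path of
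$X$ for which \eqref{heat} holds, $W$ is bounded and converges, and $Y:=Y(f_k)$ is
bounded. These conditions hold a.s.\ and do not involve $\delta$ or $b$.

Write $y=\delta t+b$ and $a=y-k$, with $t$ so large that $a>0$. Multiply
\eqref{heat} by $\e^{\kappa y-\lambda_1t}$ and substitute
$\e^{-\lambda_1s}X_s(f_k)=(f_k,h)W_s+\frac{d}{ds}Y_s$. We have
$\e^{\kappa k}(f_k,h)=\eta_-(f)$ by \eqref{h}. Integrating by parts in the term
containing $Y$, and using $Y_0=0=q_a(0+)$, we obtain
\begin{equation}\label{key}
\begin{split}
\e^{\kappa y-\lambda_1t}V(t,y)={}&\eta_-(f)\int_0^tq_a(r)W_{t-r}\,dr\\
&+\e^{\kappa k}\int_0^tq_a'(r)Y_{t-r}\,dr+\e^{\kappa y-\lambda_1t}R(t,y).
\end{split}
\end{equation}
We let $t\to\infty$ in each of the three terms.

Choose $\theta\in(\delta/\kappa,1)$. The density $q_a$ has mean
$\delta t/\kappa+O(1)$ and variance $O(t)$, so the mass it gives to $[0,\theta t]$
tends to $1$ by Chebyshev's inequality. On that interval $W_{t-r}\to W_\infty$
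uniformly. As $W$ is bounded, the first term tends to $\eta_-(f)W_\infty$.

The second term tends to $0$ by \eqref{TV}, because $Y$ is bounded.

In the third term, $\e^{\kappa y-\lambda_1t}\le\e^{\kappa b}$ because
$\delta\le\kappa/2$. Also
\[
0\le R(t,y)\le\Pi_0\big[\mu([\delta t+b+B_t,\infty))\big]\longrightarrow0,
\]
because $\mu$ is finite and $\delta t+B_t\to\infty$ $\Pi_0$-a.s.

Hence $\e^{\kappa y-\lambda_1t}V(t,y)\to\eta_-(f)W_\infty$. Apply this with $b$ and
with $b-\epsilon$. By \eqref{sandwich}, the lower and upper limits of
$\e^{\kappa y-\lambda_1t}X_t([y,\infty))$ both lie between $\eta_-(f)W_\infty$ and
$\e^{\kappa\epsilon}\eta_-(f)W_\infty$. Now let $\epsilon\to0$ along a sequence.
Then $\eta_-(f)\to\eta_-([0,\infty))=C_-/\kappa$, and \eqref{right} follows.
\end{proof}

Adding \eqref{right} and \eqref{left}, we find that a.s., for all
$\delta\in(0,\kappa/2]$ and $b\in\R$,
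\begin{equation}\label{both}
\lim_{t\to\infty}\e^{-(\lambda_1-\kappa\delta)t}\,\cX^{\delta t+b}_t
=\kappa^{-1}(C_++C_-)\,\e^{-\kappa b}\,W_\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (iii) is \eqref{both} with $b=0$, and it implies (ii) for $\delta>0$. For
$\delta=0$, part (ii) follows from Lemma \ref{lem:avg}(i) and the inequality
$\e^{-\lambda_1t}\cX^0_t=\e^{-\lambda_1t}X_t(1)\ge W_t/\|h\|_\infty$.

Let $\delta>\kappa/2$. For each $b$ we have $\delta t\ge\kappa t/2+b$ when $t$ is
large, so \eqref{both} at the speed $\kappa/2$ gives
\[
\limsup_{t\to\infty}\cX^{\delta t}_t\le\lim_{t\to\infty}\cX^{\kappa t/2+b}_t
=\kappa^{-1}(C_++C_-)\,\e^{-\kappa b}\,W_\infty .
\]
Letting $b\to\infty$ proves (i).
\end{proof}

\begin{remark}\rm
If $\mu$ has compact support, we may choose $k$ so that $[-k,k]$ contains it, and
then $R\equiv0$. The other two terms in \eqref{key} only required
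$\delta<\kappa$, so \eqref{both} holds for all $\delta\in(0,\sqrt{2\lambda_1})$.
For $\delta\ge\kappa$, Lemma \ref{lem:avg}(i) gives
$X_s(f_k)\le A\e^{\delta^2s/2}$ with a finite random $A$. Since
$\int_0^\infty\rho_a(r)\e^{-\delta^2r/2}dr=\e^{-\delta a}$, it follows from
\eqref{sandwich} and \eqref{heat} that
$\cX^{\delta t}_t=O(\e^{-\delta^2t/2})$ a.s. In both ranges, this doubles the rate
of exponential decay obtained for $\delta>\sqrt{\lambda_1/2}$ in
\cite[Section 3.2]{RY}.
\end{remark}

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec4}

At $\delta=\kappa/2$ the normalizing factor $\e^{-(\lambda_1-\kappa\delta)t}$
equals $1$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\nu_t:=X_t-\kappa t/2$. By \eqref{right}, almost surely
$\nu_t([b,\infty))\to W_\infty\eta_-([b,\infty))$ for every $b\in\R$. Taking
differences, we get $\nu_t([b,b'))\to W_\infty\eta_-([b,b'))$ for all $b<b'$. A
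continuous function with compact support is a uniform limit of linear
combinations of indicators of such intervals, all contained in one bounded
interval. Hence $\nu_t\to W_\infty\eta_-$ vaguely, a.s. The same argument applied
to \eqref{left} gives $X_t+\kappa t/2\to W_\infty\eta_+$. Convergence in
distribution follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
This is \eqref{both} with $\delta=\kappa/2$ and $b=0$.
\end{proof}

\appendix
\section{Appendix}

For completeness we derive the standard facts \eqref{M}--\eqref{M2} from the
moment formulas \eqref{moments}. Let $\phi\in C_b^2$. It\^o's formula gives
\begin{equation}\label{dynkin}
P^\beta_t\phi=\phi+\int_0^tP^\beta_s\cL\phi\,ds .
\end{equation}
So $M_t(\phi)$ has mean zero for every initial measure, and the Markov property
shows that $M(\phi)$ is a martingale. It is right-continuous because $X$ is.

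Fix $t$, put $t_j:=jt/n$, and let
$\Delta_j:=X_{t_j}(\phi)-\E_\mu[X_{t_j}(\phi)\,|\,\cF_{t_{j-1}}]$ for
$1\le j\le n$. The increment $M_{t_j}(\phi)-M_{t_{j-1}}(\phi)$ differs from
$\Delta_j$ by the integral $\int_{t_{j-1}}^{t_j}X_s(\cL\phi)\,ds$ centered
conditionally on $\cF_{t_{j-1}}$. These errors are martingale differences, and
their $L^2$ norms are $O(1/n)$ because $\sup_{s\le t}\E_\mu[X_s(1)^2]<\infty$.
Thus $\sum_j\Delta_j\to M_t(\phi)$ in $L^2$ as $n\to\infty$. By orthogonality, the
Markov property and \eqref{moments},
\[
\E_\mu\Big[\Big(\sum_{j=1}^n\Delta_j\Big)^2\Big]
=\sum_{j=1}^n\int_{t_{j-1}}^{t_j}
\mu\big(P^\beta_s[2\gamma(P^\beta_{t_j-s}\phi)^2]\big)ds .
\]
By \eqref{dynkin}, $\|P^\beta_r\phi-\phi\|_\infty\to0$ as $r\to0$. So the last sum
converges to the right-hand side of \eqref{M2}.

\end{document}
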